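\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\w}{\omega}
\newcommand{\NN}{\w^\w}
\newcommand{\roth}{[\w]^{\w}}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\KA}{\mathsf{K}(\mathbf{\Sigma}^1_1)}
\newcommand{\KB}{\mathsf{K}(\mathbf{\Delta}^1_1)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Compactly analytic sets and the Laver model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
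A subset of the Baire space is \emph{compactly analytic} (\emph{compactly Borel}) if it meets every compact set in an analytic (Borel) set. We show that:
\begin{enumerate}
\item If some coanalytic set has cardinality $\aleph_1$, then some compactly analytic set is not analytic.
\item The statement that all compactly analytic sets are analytic is equiconsistent with the existence of an inaccessible cardinal.
\item In Laver's model, all compactly Borel sets are Borel.
\end{enumerate}
This settles two problems on Miller's list, which go back to a question of Fremlin and to work of Kunen and Miller from 1983.

The positive results come from a criterion, valid in Laver's model, that tests whether a set is Borel or analytic by looking at sets of cardinality $\aleph_1$.
\end{abstract}

\maketitle

\section{Background}

Let $\Gamma$ be a class of subsets of the Baire space $\NN$. A set $Y\sbst\NN$ is \emph{compactly $\Gamma$} if $Y\cap K\in\Gamma$ for all compact $K\sbst\NN$. Compactly closed sets are closed, and one may ask which other classes can be recognized on compact sets. Two statements of this kind concern us here.
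\begin{description}
\item[$\KA$] Every compactly analytic set is analytic.
\item[$\KB$] Every compactly Borel set is Borel.
\end{description}
By Suslin's Theorem, $\KA$ implies $\KB$. Both fail under the Continuum Hypothesis. Fremlin asked whether $\KA$ is consistent (see \cite{Becker}).

Kunen and Miller \cite{KM} proved that it is consistent, relative to ZFC, that all compactly $\bS^1_2$ sets are $\bS^1_2$. Becker \cite{Becker} obtained a model of $\KA$, assuming more than the consistency of ZFC. The following are Problems 1.2 and 1.3 of Miller's list \cite{Problems}, and are unanswered in its 2015 revision.

\begin{prob}\label{prob1}
Is $\KA$ consistent relative to ZFC?
\end{prob}

\begin{prob}\label{prob2}
Does $\KB$ imply $\KA$?
\end{prob}

Both answers are negative. The consistency strength of $\KA$ is exactly that of an inaccessible cardinal (Theorem \ref{equicon}). In contrast, $\KB$ holds in Laver's model, and so needs no large cardinals (Theorem \ref{borel}).

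Our consistency proofs begin with the reflection step that Miller and Tsaban \cite{MT} used to find unbounded Borel images in Laver's model. One reflects the given set to an intermediate model and takes that model as the ground model. Both arguments also turn a name for a new real into a countable object from which a ground model Borel code is built. In \cite{MT}, this object is the system of finite sets provided by a lemma of Laver. Our new reals are codes for analytic sets, and we use a countable model.

We say that $\w_1$ is \emph{inaccessible to reals} if $\w_1^{L[a]}<\w_1$ for all reals $a$. This holds if, and only if, $\w_1$ is inaccessible in every $L[a]$, and also if, and only if, every uncountable coanalytic set has a perfect subset.\footnote{For these equivalences, and for the absoluteness theorems of Mostowski and Shoenfield, see \cite[Sections 11--14]{Kanamori}. For classical descriptive set theory, see \cite{Kechris}.} As usual, $\fb$ is the least cardinality of a $\le^*$-unbounded subset of $\NN$. We fix a lightface $\Sigma^1_1$ set $U\sbst 2^\w\times\NN$ whose sections $U_a$, $a\in2^\w$, are all the analytic subsets of $\NN$.

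\section{Constructions}

In this section we show that $\KA$ fails unless $\w_1$ is inaccessible to reals.

\begin{thm}\label{counter}
If there is a coanalytic set of cardinality $\aleph_1$, then there is a compactly analytic set that is not analytic.
\end{thm}

The proof splits according to the value of $\fb$, into Lemma \ref{scale} and Proposition \ref{diag}.

\begin{lem}[folklore]\label{scale}
If $\fb=\aleph_1$, then there is a compactly countable set that is not analytic.
\end{lem}
\begin{proof}
Let $Y=\{f_\alpha:\alpha<\w_1\}$ be $\le^*$-increasing and unbounded. Compact sets are bounded, so each of them contains only countably many members of $Y$. Thus, $Y$ is uncountable and contains no Cantor set.
\end{proof}

For the other case, we need continuous maps on $\roth$ of arbitrarily high countable rank. Identify each $z\in\roth$ with its increasing enumeration. For a well-founded tree $S$, let $\rho_S$ be its rank function:
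$$\rho_S(\sigma)=\sup\{\rho_S(\tau)+1:\tau\in S\mbox{ is an immediate successor of }\sigma\}.$$
The \emph{rank} of a nonempty such tree is $\rho_S(\emptyset)$.

\begin{defn}
Let $S\sbst\w^{<\w}$ be a nonempty well-founded tree, $z\in\roth$, and $n\in\w$. By K\"onig's Lemma, only finitely many $\sigma\in S$ satisfy
$$\sigma(i)\le z(n+i)\mbox{ for all }i<|\sigma|.$$
Let $k$ be the maximal length of such a node, and put $F_S(z)(n)=z(n+k)$.
\end{defn}

This value is determined by $z\res(n+k+1)$ and by the membership in $S$ of finitely many sequences. Thus, the map $(S,z)\mapsto F_S(z)\in\NN$ is continuous on its domain.

The next lemma is a rank argument, of a kind familiar from the study of dominating reals (e.g., \cite{BJS}). Here and below, $\le$ is the pointwise order.

\begin{lem}\label{guess}
Let $f:\roth\to\NN$ be measurable with respect to the $\sigma$-algebra generated by the analytic sets. There is $\alpha<\w_1$ such that, for each well-founded tree $S$ of rank greater than $\alpha$, there is $z\in\roth$ with $f(z)\le F_S(z)$.
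\end{lem}
\begin{proof}
Let $X_0,X_1,\dots$ list the sets $\{z:f(z)(n)=m\}$, $n,m\in\w$. The completely Ramsey sets form a $\sigma$-algebra containing the analytic sets \cite[19.14, 29.8]{Kechris}. Hence, we may choose infinite sets $H_0\supseteq H_1\supseteq\cdots$, with minima $h_0<h_1<\cdots$, such that for all $j$ and all $t\sbst\{h_0,\dots,h_{j-1}\}$, the set $\{t\cup y:y\in[H_j]^\w\}$ is contained in $X_j$ or disjoint from it. Let $H=\{h_j:j\in\w\}$. Then $f$ is continuous on $[H]^\w$.

For each $n$, let $T_n$ be the tree of finite increasing sequences $t$ from $H$ such that $f(z)(n)$ is not constant on $\{z\in[H]^\w:z\mbox{ extends }t\}$. By continuity, $T_n$ is well-founded. Let $\alpha<\w_1$ bound all values of all the functions $\rho_{T_n}$, and let $S$ have rank greater than $\alpha$.

We choose $z(m)\in H$ by recursion on $m$. Call $n$ \emph{active at $m$} if $n\le m$ and $z\res m\in T_n$. For each $n$ active at $m$, we will have a node $\sigma^m_n\in S$ of length $m-n$ such that
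$$\sigma^m_n(i)\le z(n+i)\mbox{ for all }i<m-n,\quad\mbox{and}\quad\rho_S(\sigma^m_n)>\rho_{T_n}(z\res m).$$
For $n=m$, the empty node has these properties.

At step $m$, choose for each active $n$ an immediate successor $\sigma^{m+1}_n\in S$ of $\sigma^m_n$ with $\rho_S(\sigma^{m+1}_n)\ge\rho_{T_n}(z\res m)$. For each inactive $n\le m$, the value $f(z)(n)$ is already determined by $z\res m$. Choose $z(m)\in H$ above these values, above the last entries of the new nodes, and above the earlier entries of $z$. If $n\le m$ is still active at $m+1$, then $\rho_{T_n}(z\res(m+1))<\rho_{T_n}(z\res m)$, and the requirements are maintained.

Given $n$, let $m\ge n$ be the first step at which $n$ is not active. It exists because $T_n$ is well-founded. The node $\sigma^m_n$ (the empty node, if $m=n$) shows that the number $k$ in the definition of $F_S(z)(n)$ is at least $m-n$. Therefore, $F_S(z)(n)\ge z(m)\ge f(z)(n)$.
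\end{proof}

\begin{prop}\label{diag}
Assume that $\aleph_1<\fb$, and that $C\sbst2^\w$ is a coanalytic set of cardinality $\aleph_1$. Then there is a compactly coanalytic set that is not coanalytic.
\end{prop}
\begin{proof}
Fix a continuous assignment $w\mapsto S_w$ of nonempty trees on $\w$ to the points of $2^\w$, such that $w\in C$ if, and only if, $S_w$ is well-founded. As $\aleph_0<|C|<\fc$, the set $C$ is not Borel. Thus, the ranks of the trees $S_w$, $w\in C$, are unbounded in $\w_1$. Write $F_w$ for $F_{S_w}$.

Let $B=2^\w\times\roth$. The space $B\times2^\w$ is homeomorphic to $\NN$, and we identify the two. For $c=(b,z)\in B$, let
$$A_c=\{x\in2^\w:(c,x)\in U_b\}.$$
The set $\{(c,x):x\in A_c\}$ is analytic, so it is the projection of a closed set $E\sbst B\times2^\w\times\NN$.

Consider the triples $(c,e,v)$ such that $c\in B$, the maps $e:2^\w\to2^\w$ and $v:2^\w\to\NN$ are continuous, $e$ is injective, and $(c,e(w),v(w))\in E$ for all $w\in 2^\w$. Give the function spaces the topology of uniform convergence. The triples then form a nonempty $G_\delta$ subset of a Polish space. By the usual proof of the perfect set theorem for analytic sets, $c$ occurs in some triple whenever $A_c$ is uncountable. Mapping $\NN$ continuously onto the set of triples, we obtain continuous maps
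$$f\mapsto\pi(f)=(b_f,z_f)\in B\quad\mbox{and}\quad f\mapsto e_f\qquad(f\in\NN)$$
such that:
\begin{enumerate}
\item[(a)] $e_f$ is a continuous injection of $2^\w$ into $A_{\pi(f)}$.
\item[(b)] If $A_c$ is uncountable, then $c$ is in the range of $\pi$.
\end{enumerate}

Let $\Lambda$ be the set of all $f$ that are lexicographically least in the closed set $\pi^{-1}(\pi(f))$. It is coanalytic, and meets each nonempty fiber of $\pi$ in exactly one point. Define
\begin{align*}
P&=\{(f,w)\in\Lambda\times C:f\le F_w(z_f)\},\\
\Phi(f,w)&=(\pi(f),e_f(w)),\\
R&=\Phi[P].
\end{align*}
The map $\Phi:\NN\times2^\w\to B\times2^\w$ is continuous. The set $P$ is relatively closed in $\Lambda\times C$, and is therefore coanalytic.

\smallskip
\emph{$R$ is compactly coanalytic.}
Let $Q\sbst\NN$ be compact, and let $\Lambda_Q$ be the set of all $f\in Q$ that are lexicographically least in $Q\cap\pi^{-1}(\pi(f))$. The set $Q\sm\Lambda_Q$ is a projection of the $\sigma$-compact set
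$$\{(f,f')\in Q^2:f'<_{\mathrm{lex}}f,\ \pi(f')=\pi(f)\},$$
so $\Lambda_Q$ is Borel. The map $\Phi$ is injective on $\Lambda_Q\times2^\w$. By the Luzin--Suslin Theorem \cite[15.2]{Kechris}, it is a Borel isomorphism of this set onto a Borel set. Since $\Lambda\cap Q\sbst\Lambda_Q$, it follows that $\Phi[P\cap(Q\times2^\w)]$ is coanalytic.

Now let $K\sbst B\times2^\w$ be compact, and let $K'$ be its projection to $\roth$. For each $w\in C$, the set $F_w[K']$ is compact, and thus pointwise bounded by some $h_w\in\NN$. As $|C|<\fb$, there are compact sets $Q_0,Q_1,\dots$ covering $\bigcup_{w\in C}\{f:f\le h_w\}$. If $(f,w)\in P$ and $\Phi(f,w)\in K$, then $z_f\in K'$, and so $f\le h_w$. Hence,
$$R\cap K=K\cap\bigcup_n\Phi[P\cap(Q_n\times2^\w)],$$
which is coanalytic.

\smallskip
\emph{$R$ is not coanalytic.}
Assume that the complement of $R$ is $U_b$. Let $z\in\roth$ and $c=(b,z)$. Then
\begin{equation}\label{section}
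A_c=\{x\in 2^\w:(c,x)\notin R\}.
\end{equation}
At most one $f\in\Lambda$ has $\pi(f)=c$, so at most $|C|<\fc$ points $x$ satisfy $(c,x)\in R$. Thus, $A_c$ is uncountable. By (b), there is a unique $\lambda(z)\in\Lambda$ with $\pi(\lambda(z))=(b,z)$.

As in the Jankov--von Neumann Theorem, $\lambda$ is measurable with respect to the $\sigma$-algebra generated by the analytic sets. Indeed, let $N_s$ be the basic open set determined by $s\in\w^{<\w}$. Then $\lambda(z)\in N_s$ if, and only if, $(b,z)\in\pi[N_s]$ and $(b,z)\notin\pi[N_t]$ for all $t<_{\mathrm{lex}}s$ of the same length.

By Lemma \ref{guess}, there are $w\in C$ and $z\in\roth$ with $\lambda(z)\le F_w(z)$. Let $f=\lambda(z)$ and $c=(b,z)$. Then $(f,w)\in P$, and so $(c,e_f(w))\in R$. By (a), $e_f(w)\in A_c$. This contradicts \eqref{section}.
\end{proof}

Taking complements, we obtain Theorem \ref{counter}. A coanalytic set is a union of $\aleph_1$ Borel sets, so an uncountable one with no perfect subset has cardinality $\aleph_1$. This gives our lower bound.

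\begin{cor}\label{lower}
$\KA$ implies that $\w_1$ is inaccessible to reals.\qed
\end{cor}

\section{Two consistency results}

Let $\bbP_\eta$ be the countable support iteration of Laver forcing of length $\eta$, and let $\ell_i$, $i<\eta$, be its generic reals. By \emph{Laver's model} we mean a $\bbP_{\w_2}$-generic extension of any model of GCH \cite{Laver}. There, cardinals are preserved and $\fb=\fc=\aleph_2$.

\begin{defn}
A set $Y\sbst\NN$ is \emph{internally analytic} if each subset of $Y$ of cardinality at most $\aleph_1$ is contained in an analytic subset of $Y$.
\end{defn}

If $\aleph_1<\fb$, then any $\aleph_1$ points of $\NN$ lie in a $\sigma$-compact set. In this case, compactly analytic sets are internally analytic. Both of our consistency results will follow from the next theorem.

\begin{thm}\label{main}
In Laver's model, let $Y\sbst\NN$ be internally analytic.
\begin{enumerate}
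\item If $\NN\sm Y$ is also internally analytic, then $Y$ is Borel.
\item If $\w_1$ is inaccessible to reals, then $Y$ is analytic.
\end{enumerate}
\end{thm}

We begin with three lemmas on the iteration. They are theorems of ZFC, and belong to the theory of Suslin proper forcing \cite{JS,GJ}. We prove them in the forms that we need.

A generic filter $G\sbst\bbP_\eta$ can be recovered, by recursion, from its generic reals:
\begin{equation}\label{filter}
r\in G\iff\ell_i\mbox{ is a branch of }r(i)[G\res i]\mbox{ for all }i<\eta.
\end{equation}
To see the implication from right to left, let $s\in G$ force the right-hand side. Then each $s\res i$ forces $s(i)\sbst r(i)$, since otherwise an extension of $s$ would force $\ell_i$ out of $r(i)$. Thus, $s\le r$.

A \emph{small model} is a countable transitive model of a fixed, sufficiently large, finite fragment of ZFC. Elementary submodels are taken in sufficiently large rank initial segments of the universe that satisfy this fragment. Let $N$ be a small model and $\beta\in N$. A sequence $g=\langle g_i:i<\beta\rangle$ is \emph{generic over $N$} if it is the sequence of Laver reals of a $\bbP_\beta^N$-generic filter over $N$. By \eqref{filter}, this filter is unique. We denote it by $G_g$.

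\begin{lem}[essentially, Judah--Shelah \cite{JS}]\label{transfer}
Let $N$ be a small model, $\beta\in N$, $r\in\bbP^N_\beta$, and let $e:\beta\to\eta$ be increasing. Then some $q\in\bbP_\eta$ forces that $g=\langle\ell_{e(i)}:i<\beta\rangle$ is generic over $N$ and $r\in G_g$.
\end{lem}
\begin{proof}
We first treat a single step. Let $N'$ be a generic extension of $N$, and let $T\in N'$ be a Laver tree. We claim that $T$ has a Laver subtree all of whose branches, in any extension of the universe, are Laver generic over $N'$.

Let $D\in N'$ be open and dense in the Laver forcing of $N'$. In $N'$, there are a Laver tree $T'\sbst T$ with the same stem and a front\footnote{A \emph{front} is a set of pairwise incomparable nodes, extending the stem, that meets every branch. Meeting every branch amounts to the well-foundedness of a tree, and is absolute.} of $T'$, such that $T'_t\in D$ for all $t$ in the front. Otherwise, call a node $t$ \emph{bad} if this fails for $T_t$. The stem is bad, and all but finitely many immediate successors of a bad node are bad. This gives a Laver subtree of $T$ whose nodes are bad from the stem on, and such a tree has no extension in $D$. As $D$ is open, we may take the front to lie strictly above the stem.

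Enumerate the open dense sets in $N'$ as $D_0,D_1,\dots$. Apply the last paragraph to $T$ and $D_0$, then to each resulting $T'_t$ and $D_1$, and so on. The initial segments of the nodes in all these fronts form a Laver tree. Each branch $\ell$ of this tree is, for every $n$, a branch of a member of $D_n$. For any $T^0,T^1\in N'$, it is dense to be contained in $T^0\cap T^1$ or to have a stem outside $T^0\cap T^1$. Hence, the Laver trees in $N'$ having $\ell$ as a branch form a generic filter. This proves the claim.

For $i\le\beta$, let $i^*=\sup\{e(k)+1:k<i\}$. We prove the following by induction on $j\le\beta$, for all $i\le j$. The lemma is the case $i=0$, $j=\beta$.
\begin{quote}
Let $\dot r$ be a $\bbP_{i^*}$-name. Assume that $q\in\bbP_{i^*}$ forces that $g\res i$ is generic over $N$, $\dot r\in\bbP^N_j$, and $\dot r\res i\in G_{g\res i}$. Then some $q'\in\bbP_{j^*}$ with $q'\res i^*=q$ forces that $g\res j$ is generic over $N$ and $\dot r\in G_{g\res j}$.
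\end{quote}
We may assume that $i<j$.

Let $j=k+1$. Apply the induction hypothesis to $\dot r\res k$, and extend the resulting condition trivially up to $e(k)$. At coordinate $e(k)$, put a name for the subtree of $\dot r(k)[G_{g\res k}]$ that the claim provides for the model $N[G_{g\res k}]$.

Let $j$ be a limit. Fix $i=i_0<i_1<\cdots$ cofinal in $j$, and let $E_0,E_1,\dots$ list the dense subsets of $\bbP^N_j$ in $N$. We choose $q_n\in\bbP_{i_n^*}$ and $\bbP_{i_n^*}$-names $\dot r_n$, with $q_0=q$, $q_{n+1}\res i_n^*=q_n$ and $\dot r_{-1}=\dot r$, such that $q_n$ forces:
$$g\res i_n\mbox{ is generic over }N,\quad\dot r_n\le\dot r_{n-1},\quad\dot r_n\in E_n,\quad\dot r_n\res i_n\in G_{g\res i_n}.$$
Once $q_n$ forces that $g\res i_n$ is generic and $\dot r_{n-1}\res i_n\in G_{g\res i_n}$, genericity provides $\dot r_n$. The induction hypothesis, applied to $\dot r_n\res i_{n+1}$, then provides $q_{n+1}$.

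Let $q'=\bigcup_nq_n$. In an extension by a filter containing $q'$, the conditions $r_n$ generate a $\bbP_j^N$-generic filter $H$ over $N$. For $m\ge n$, we have $r_m\res i_n\in G_{g\res i_n}$. So $H\res i_n\sbst G_{g\res i_n}$, and equality holds since both filters are generic. Thus, $g\res j$ is the sequence of Laver reals of $H$.
\end{proof}

\begin{lem}\label{read}
Let $p\in\bbP_{\w_2}$, and let $\dot a$ be a name for an element of $2^\w$. There are a small model $N$, an ordinal $\gamma\in N$, a condition $\bar p\in\bbP^N_\gamma$, a $\bbP^N_\gamma$-name $\bar a\in N$, and an increasing $e:\gamma\to\w_2$, such that the following holds for each generic $G\sbst\bbP_{\w_2}$: If $g=\langle\ell_{e(i)}:i<\gamma\rangle$ is generic over $N$ and $\bar p\in G_g$, then $p\in G$ and $\dot a[G]=\bar a[G_g]$.
\end{lem}
\begin{proof}
Take a countable elementary submodel $M$ containing $p$ and $\dot a$. Let $x\mapsto\bar x$ be its collapse onto a transitive set $N$, and let $\bar a$ and $\gamma$ be the images of $\dot a$ and $\w_2$. For $i\le\gamma$, let $e(i)$ be the ordinal collapsed to $i$.

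Assume that $g$ is generic over $N$. We show by induction on $i\le\gamma$ that for $r\in M\cap\bbP_{e(i)}$, if $\bar r\in G_{g\res i}$ then $r\in G\res e(i)$. This assertion implies that each $\bbP_{e(i)}$-name in $M$ for a real, or for a tree on $\w$, has the same value as its collapse, because $G_{g\res i}$ decides every bit of the collapsed name.

Let $\bar r\in G_{g\res i}$ and $k<i$. By the induction hypothesis, $r(e(k))$ and $\bar r(k)$ evaluate to the same tree, and $\ell_{e(k)}=g_k$ is a branch of it. The support of $r$ is contained in $M$, so $r\in G\res e(i)$ by \eqref{filter}. The case $i=\gamma$ gives the lemma.
\end{proof}

\begin{lem}[cf.\ Goldstern--Judah \cite{GJ}]\label{inacc}
Assume that $\w_1$ is inaccessible to reals in $V$. Let $G$ be $\bbP_{\w_2}$-generic over $V$, and let $u\in V$ and $a\in V[G]$ be elements of $2^\w$. There are a real $v\in V$ with $u\in L[v]$, a poset $\bbQ\in L[v]$ that is countable in $V$, and a $\bbQ$-generic filter $H\in V[G]$ over $L[v]$, such that $a\in L[v][H]$.

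In particular, $\w_1$ is inaccessible to reals in $V[G]$.
\end{lem}
\begin{proof}
Let $\dot a$ be a name for $a$, let $p$ be any condition, and apply Lemma \ref{read}. Take a real $v$ such that $u,N\in L[v]$ and $N$ is countable in $L[v]$. Let $\bbQ=\bbP_\gamma^{L[v]}$. By Lemma \ref{transfer} in $L[v]$, some $r\in\bbQ$ forces that the sequence of Laver reals is generic over $N$, with $\bar p$ in its filter.

As $\w_1$ is inaccessible in $L[v]$, some rank initial segment $N'$ of $L[v]$ is a small model in $V$, has $\bbP_\gamma^{N'}=\bbQ$, and contains all subsets of $\bbQ$ in $L[v]$. By Lemma \ref{transfer} in $V$, some $q\in\bbP_{\w_2}$ forces that $g=\langle\ell_{e(i)}:i<\gamma\rangle$ is generic over $N'$, with $r$ in its filter $H$. Then $q$ forces that $H$ is generic over $L[v]$. By Lemma \ref{read}, it also forces that $p$ is in the generic filter and $\dot a\in L[v][H]$. The first assertion follows by density.

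The poset $\bbQ$ has cardinality less than $\w_1^V$ in $L[v]$. So $\w_1^V$ remains inaccessible in $L[v][H]$, and thus in $L[a]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W$ be Laver's model, and let $W_\alpha$, $\alpha<\w_2$, be the intermediate models. As in \cite{MT}, we first move the ground model. There is $\delta<\w_2$ such that, for $V=W_\delta$:
\begin{enumerate}
\item[(R1)] $Y\cap V\in V$.
\item[(R2)] In $W$, if a $\bS^1_2$ set with parameter in $V$ agrees with $Y$ on $V$, then it is equal to $Y$.
\end{enumerate}
This is the usual closing-off argument. Fix a name $\dot Y$ for $Y$. For each $\alpha<\w_2$, fix $\aleph_1$ many $\bbP_\alpha$-names that enumerate the reals of $W_\alpha$. For each of them, fix a maximal antichain deciding its membership in $\dot Y$. By the $\aleph_2$-chain condition, these antichains lie in a single $\bbP_{\alpha'}$, $\alpha'<\w_2$. Increasing $\alpha'$ in $W$, we may assume that each $\bS^1_2$ set with parameter in $W_\alpha$ that differs from $Y$ does so at a point of $W_{\alpha'}$. Take $\delta$ of cofinality $\w_1$, closed under $\alpha\mapsto\alpha'$. Every real of $W_\delta$ appears at an earlier stage, and (R1) and (R2) follow.

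By \cite[Lemma 11]{Laver}, $W=V[G]$, where $G$ is generic over $V$ for $\bbP=\bbP_{\w_2}^V$. The Continuum Hypothesis holds in $V$, so $|\NN\cap V|=\aleph_1$.

The next lemma is our counterpart of the Kunen--Miller theorem on $\bS^1_2$ sets. It will be important that it also covers extensions that collapse $\w_1$.

\begin{lem}\label{absolute}
There are $\bS^1_2$ definitions of sets $S^+$ and $S^-$, with a parameter $u\in V$, such that:
\begin{enumerate}
\item $S^+$ and $S^-$ partition $\NN$, in $V$ and in each generic extension of $V$.
\item In $W$, $S^+=Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y_0=Y\cap V$. As $Y$ is internally analytic, there is $a\in W$ with $Y_0\sbst U_a\sbst Y$. By (R1), there are a name $\dot a$ and $p\in G$ forcing that $U_{\dot a}\cap V=\check Y_0$. In $V$, let $N,\gamma,\bar p,\bar a,e$ be as in Lemma \ref{read}, and let $u\in 2^\w$ code $(N,\gamma,\bar p,\bar a)$. Call a $\gamma$-sequence $g$ \emph{good} if it is generic over $N$ and $\bar p\in G_g$. For good $g$, write $a(g)=\bar a[G_g]$.

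Put $x\in S^+$ if there are a small model $N'$ with $N,x\in N'$, and a condition $r\in\bbP_\gamma^{N'}$, such that $r$ forces over $N'$:
\begin{quote}
the sequence $g$ of Laver reals is good, and $x\in U_{a(g)}$.
\end{quote}
Define $S^-$ in the same way, with $x\notin U_{a(g)}$. Each definition asserts that there is a countable transitive model with a first order property, and so is $\Sigma^1_2(u)$.

Let $x$ be a real in $V$ or in a generic extension of $V$, and work in that model. By Lemma \ref{transfer}, some condition in $\bbP_\gamma$ forces that the sequence $g$ of Laver reals is good. Extend it to decide whether $x\in U_{a(g)}$. Collapsing a countable elementary submodel, we see that $x\in S^+\cup S^-$.

Now work in $V$, and let $N'$ and $r$ witness that $x\in S^+$. By Lemma \ref{transfer}, some $q\in\bbP$ forces that $g=\langle\ell_{e(i)}:i<\gamma\rangle$ is generic over $N'$, with $r$ in its filter. Let $G'$ be generic over $V$, with $q\in G'$. In $N'[g]$, $g$ is good and $x\in U_{a(g)}$. By Mostowski's absoluteness, the same holds in $V[G']$. By Lemma \ref{read}, $p\in G'$ and $a(g)=\dot a[G']$. Hence, $x\in Y_0$. The same argument shows that if $x\in S^-$, then $x\notin Y_0$.

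Thus, in $V$, $S^+=Y_0$ and $S^+\cap S^-=\emptyset$. The last statement is $\bP^1_2$, and Shoenfield's absoluteness gives (1). It also shows that the set $S^+$, as computed in $W$, agrees with $Y$ on $V$. By (R2), we have (2).
\end{proof}

\emph{Proof of (1).}
In $W$, both $S^+$ and $S^-$ are internally analytic. Choose $a^+,a^-\in W$ such that
\begin{equation}\label{sandwich}
S^+\cap V\sbst U_{a^+}\sbst S^+\quad\mbox{and}\quad S^-\cap V\sbst U_{a^-}\sbst S^-.
\end{equation}
Take names $\dot a^+,\dot a^-$ for these reals, and $p\in G$ forcing that $U_{\dot a^+}\cap S^-=\emptyset$ and $U_{\dot a^-}\cap S^+=\emptyset$. In $V$, let $\mathcal D$ be the family of all dense subsets of $\bbP$, and let $\mathbb C$ be the usual collapse making $\bbP$ and $\mathcal D$ countable. We claim that $\mathbb C$ forces:
\begin{itemize}
\item[$(*)$] If the filters $H^+,H^-\sbst\bbP$ contain $p$ and meet all members of $\mathcal D$, then $U_{\dot a^+[H^+]}\cap U_{\dot a^-[H^-]}=\emptyset$.
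\end{itemize}
Indeed, the $\bP^1_2$ statement $U_{\dot a^+[H^+]}\cap S^-=\emptyset$ holds in $V[H^+]$. By Shoenfield's absoluteness, it holds in the extension by $\mathbb C$. Similarly, $U_{\dot a^-[H^-]}\cap S^+=\emptyset$ there. By Lemma \ref{absolute}, $S^+\cup S^-=\NN$ in that extension, and $(*)$ follows.

The gain is that $(*)$ does not mention $S^+$ or $S^-$, and is only $\bP^1_1$. It can therefore be lifted from a countable model, as follows.

As $\bbP$ is proper, there is in $V$ a countable elementary submodel $M$, containing the objects just named, such that $G$ contains an $(M,\bbP)$-generic condition. Let $\bar M$ be its transitive collapse, and let $\bar\bbP,\bar{\mathbb C},\bar p,\bar a^\pm$ be the images of $\bbP,\mathbb C,p,\dot a^\pm$. In $V$, choose a $\bar{\mathbb C}$-generic filter $J$ over $\bar M$. For each of the two signs, let
$$A^\pm=\bigcup\{U_{\bar a^\pm[H]}:H\sbst\bar\bbP\mbox{ is generic over }\bar M,\ \bar p\in H\}.$$
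In $\bar M[J]$, the poset $\bar\bbP$ and the family of its dense subsets in $\bar M$ are countable. So these are $\bS^1_1$ definitions, with a real parameter in $\bar M[J]$. By $(*)$ and elementarity, $A^+\cap A^-=\emptyset$ holds in $\bar M[J]$. By Mostowski's absoluteness, it holds in $V$.

The image of $G\cap M$ is generic over $\bar M$, contains $\bar p$, and evaluates $\bar a^\pm$ as $a^\pm$. Thus, $U_{a^\pm}\sbst A^\pm$ in $W$. By \eqref{sandwich} and absoluteness, $A^+$ and $A^-$ are complementary analytic sets in $V$, and $A^+=Y\cap V$ there. By Suslin's Theorem, $Y\cap V$ is Borel in $V$. By (R2), its Borel code defines $Y$ in $W$.

\smallskip
\emph{Proof of (2).}
As $V$ and $W$ have the same $\w_1$, it is inaccessible to reals in $V$, too. Choose $a\in W$ with $Y\cap V\sbst U_a\sbst Y$. Apply Lemma \ref{inacc} to $a$ and the parameter $u$ of Lemma \ref{absolute}, to obtain $v$, $\bbQ$ and $H$. Let $\tau\in L[v]$ be a $\bbQ$-name for an element of $2^\w$, with $\tau[H]=a$.

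The $\bP^1_2$ statement $U_a\cap S^-=\emptyset$ holds in $W$, and thus in $L[v][H]$. Let $s\in H$ force over $L[v]$ that $U_\tau\cap S^-=\emptyset$, and put
$$A=\bigcup\{U_{\tau[H']}:H'\sbst\bbQ\mbox{ is generic over }L[v],\ s\in H'\}.$$
In $V$, only countably many subsets of $\bbQ$ belong to $L[v]$. So $A$ is an analytic set coded in $V$. Compute it in $W$. By Shoenfield's absoluteness, each set in the union is disjoint from $S^-$, and so $A\sbst Y$. Taking $H'=H$, we see that $Y\cap V\sbst A$. By (R2), $A=Y$.
\end{proof}

We can now answer Problem \ref{prob2}.

\begin{thm}\label{borel}
$\KB$ holds in Laver's model. In Laver's model over $L$, $\KB$ holds and $\KA$ fails.
\end{thm}
\begin{proof}
As $\aleph_1<\fb$, a compactly Borel set and its complement are internally analytic, and Theorem \ref{main}(1) applies. Over $L$, we have $\w_1^L=\w_1$, and $\KA$ fails by Corollary \ref{lower}.
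\end{proof}

By Corollary \ref{lower} and Theorem \ref{main}(2), the obstruction found in Section 2 is the only one in this model.

\begin{cor}\label{equiv}
In Laver's model, the following statements are equivalent:
\begin{enumerate}
\item Every compactly analytic set is analytic.
\item Every internally analytic set is analytic.
\item $\w_1$ is inaccessible to reals.\qed
\end{enumerate}
\end{cor}

The next theorem answers Problem \ref{prob1}. As mentioned above, the first model of $\KA$ is Becker's. What we add is that an inaccessible cardinal is necessary, together with a proof that this lower bound is exact.

\begin{thm}\label{equicon}
ZFC${}+\KA$ is equiconsistent with ZFC${}+{}$``there is an inaccessible cardinal''.
\end{thm}
\begin{proof}
If $\KA$ holds, then $\w_1$ is inaccessible in $L$, by Corollary \ref{lower}.

Conversely, let $\kappa$ be inaccessible in $L$. After the L\'evy collapse of $\kappa$ to $\w_1$ over $L$, GCH holds and $\w_1$ is inaccessible to reals. By Lemma \ref{inacc}, $\w_1$ remains inaccessible to reals in Laver's model over this extension. By Corollary \ref{equiv}, $\KA$ holds there.
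\end{proof}

\section{Applications to Polish spaces and Borel maps}

A map between Polish spaces is continuous as soon as its restrictions to compact sets are. In Laver's model, Borel maps and the individual Borel classes behave in the same way. For the classes, we use the following theorem of Kunen and Miller \cite{KM}: If a Borel subset $Y$ of a Polish space is not $\bP^0_\alpha$, then $Y\cap K$ is not $\bP^0_\alpha$ for some compact set $K$.

\begin{cor}\label{polish}
In Laver's model, let $X$ and $Z$ be Polish spaces, $Y\sbst X$, and $1\le\alpha<\w_1$.
\begin{enumerate}
\item If $Y\cap K$ is Borel for all compact $K\sbst X$, then $Y$ is Borel.
\item If $Y\cap K$ is $\bP^0_\alpha$ for all compact $K\sbst X$, then $Y$ is $\bP^0_\alpha$.
\item If $f:X\to Z$ is Borel on each compact subset of $X$, then $f$ is Borel.
\end{enumerate}
\end{cor}
\begin{proof}
(1) We may assume that $X$ is nonempty. Let $\varphi:\NN\to X$ be a continuous surjection. For compact $K\sbst\NN$,
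$$\varphi^{-1}[Y]\cap K=\varphi^{-1}\bigl[Y\cap\varphi[K]\bigr]\cap K$$
is Borel. By Theorem \ref{borel}, $\varphi^{-1}[Y]$ is Borel. So $Y$ and $X\sm Y$ are both analytic.

(2) By (1), $Y$ is Borel, and the quoted theorem applies.

(3) The graph of $f$ meets each compact subset of $X\times Z$ in a Borel set. By (1), the graph is Borel, and therefore so is $f$.
\end{proof}

If $\fb=\aleph_1$, then the characteristic function of the set in Lemma \ref{scale} is a counterexample to (3). Thus, the assertion that Borel measurability can be tested on compact sets is independent of ZFC, assuming only that ZFC is consistent.

\end{document}
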